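\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Strange attractors and Shilnikov loops in the asymmetrically-driven
dissipative photonic Bose-Hubbard dimer: An analytical proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that two coupled Kerr resonators, only one of which is pumped, show
sustained chaos on a parameter set of positive volume. We first construct a
surface of wild Shilnikov loops at large detuning and locate it, to leading
order, in closed form. We then show that near such a loop the return map reduces
to the quadratic family in infinitely many parameter windows. Each window
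contains stable self-pulsing, period doubling, and strange attractors with
Sinai-Ruelle-Bowen measures. This holds for every saddle index $0<\delta<1$,
although a generic loop with $\delta<1/2$ has no attractors nearby. The cause is
a contact structure that the flow preserves because the two cavities have equal
losses. The result also decides, for all sufficiently deep windows, two
hypotheses left open by numerical studies: the attractors do spiral ever closer
to the saddle-focus, and their boundary crises do not collide.
\end{abstract}

\maketitle

\section{Introduction}

Homoclinic loops to a saddle-focus organize irregular oscillations in lasers,
chemical reactors, and electronic circuits. Shilnikov showed that when the saddle
index $\delta$ is smaller than one, such a loop is surrounded by horseshoes
\cite{Shilnikov}. Horseshoes are unstable, however, and by themselves produce only
transient chaos. Whether chaos can be sustained near the loop is a separate
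question, and the classical answer depends on $\delta$. For $1/2<\delta<1$ there
can be stable cycles and strange attractors nearby \cite{OS,Homburg}. For
$\delta<1/2$ and a generic loop, all orbits that remain nearby lie on a
three-dimensional manifold on which volume expands, so there are no attractors
\cite{OS,Turaev,Li}.

In optics, a simple setting for these phenomena is the photonic Bose-Hubbard
dimer (PBHD), formed by two linearly coupled Kerr cavities. Shilnikov loops and
chaos have been found by numerical continuation when both cavities are pumped
\cite{Giraldo1,Giraldo2}. With a single pump, self-pulsing has been observed in
fiber cavities \cite{Yelo1}, and excitable spiking has been predicted
\cite{Yelo3}.

The most detailed picture of the single-pump system is due to Yelo-Sarri\'on, Leo,
Gorza, and Parra-Rivas \cite{Yelo2}. They computed wild Shilnikov loops and found
period-doubling cascades and chaotic attractors near the successive folds of the
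periodic orbit that approaches one of them. They also put forward two hypotheses
that their numerics could not resolve. One is that the boundary crises on the two
sides of the loop eventually collide, so that the attractors merge. The other is
that the attractors approach the saddle-focus and spiral around it. Their data
raise a further problem: the loop in question has $\delta\simeq0.415$, where the
generic theory allows no attractors close to the loop. As far as we know, neither
the loops nor the attractors of this model have been established rigorously.

Here we prove that both exist. Theorem~\ref{thm:loop} constructs wild Shilnikov
loops at large detuning. Theorem~\ref{thm:chaos}, our main result, gives strange
attractors near wild loops of \emph{any} saddle index, in any four-dimensional
Hamiltonian system with uniform damping. It explains why the generic theory fails,
and it decides the two hypotheses. Together the theorems give sustained chaos in
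the PBHD on a parameter set of positive volume (Corollary~\ref{cor}). No step uses
a computer.

We build on several known ideas. The pairing of exponents under uniform damping is
due to Dressler and to Wojtkowski and Liverani \cite{Dressler,WL}; see
\cite{Arnaud} for a survey of such flows. Melnikov methods with a
center-stable manifold were used to find homoclinic orbits in weakly damped
systems in \cite{KW,LZ}, and a second-order Melnikov analysis of Hamiltonian
saddle-centers appears in \cite{GLT}. The geometric accumulation of folds near a
Shilnikov loop is classical \cite{GS,GKN}, as is the rescaling of return maps to
the quadratic family \cite{PT,MV}. The last step of our proof invokes the theorem
of Wang and Young on rank one attractors \cite{WY}. The new ingredients are the
explicit loops and the cancellation that makes the rescaling converge when
$\delta\le1/2$.

The plan is the following. Section~\ref{sec:model} presents the model and its
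geometric structure, and Sec.~\ref{sec:steady} treats the relevant steady state.
The loops are constructed in Sec.~\ref{sec:hom}, and the attractors in
Sec.~\ref{sec:chaos}. Section~\ref{sec:disc} compares the results with the
numerical ones and states their limits.

\section{The dimer model and its geometric structure}\label{sec:model}

In the normalization of Ref.~\cite{Yelo2}, the intracavity fields obey
\begin{equation}\label{model}
\begin{aligned}
d\psi_1/dt&=[-1+i(|\psi_1|^2-\Delta)]\psi_1+iC\psi_2+S,\\
d\psi_2/dt&=[-1+i(|\psi_2|^2-\Delta)]\psi_2+iC\psi_1,
\end{aligned}
\end{equation}
with detuning $\Delta$, coupling $C$, and real pump amplitude $S$. Forward orbits
are bounded, because the total intensity $I$ satisfies $dI/dt=-2I+2S\Re\psi_1$.

Let $F$ be the vector field, $\varphi_t$ its flow, and
$\Omega=\sum_j d\Re\psi_j\wedge d\Im\psi_j$. Since $F$ is a Hamiltonian field plus
the uniform damping $-\psi$,
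\begin{equation}\label{conf}
\varphi_t^*\Omega=e^{-2t}\Omega .
\end{equation}
We use three consequences of this identity.

(P1) \emph{Pairing.} The eigenvalues of an equilibrium come in pairs with sum
$-2$, and two eigenvectors are $\Omega$-orthogonal unless their eigenvalues add up
to $-2$. The Lyapunov exponents of an ergodic measure pair in the same way
\cite{Dressler,WL}.

(P2) \emph{Zero area.} Every periodic orbit or homoclinic loop satisfies
$\frac12\oint\sum_j\Im(\bar\psi_j\,d\psi_j)=0$. Indeed, this is the integral of
$\Omega$ over a spanning surface. The flow maps the curve onto itself and
multiplies the integral by $e^{-2t}$.

(P3) \emph{Contact form.} Put $\beta=\Omega(F,\cdot\,)$. For a map
$P(\psi)=\varphi_{t(\psi)}(\psi)$ with a smooth flight time,
\begin{equation}\label{contact}
P^*\beta=e^{-2t(\psi)}\beta .
\end{equation}
This follows from Eq.~(\ref{conf}), from $D\varphi_tF=F\circ\varphi_t$, and from
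$\beta(F)=0$. Moreover $\beta\wedge d\beta=-\iota_F(\Omega\wedge\Omega)$, so
$\beta$ is a contact form on every cross-section.

\section{Steady states and linear stability}\label{sec:steady}

By (P1), an equilibrium with a positive eigenvalue and a complex pair has the
spectrum
\begin{equation}\label{spec}
\lambda,\qquad -1\pm i\omega,\qquad -2-\lambda .
\end{equation}
It is a saddle-focus with saddle index $\delta=1/\lambda$. A loop to it is called
\emph{wild} if $\lambda>1$.

\subsection{The saddle-focus at large detuning}

We set $\psi_j=-i\sqrt\Delta\,q_j$, $\tau=\Delta t$, and
\begin{equation}\label{scal}
\ep=1/\Delta,\qquad c=C/\Delta,\qquad s=S/\Delta^{3/2}.
\end{equation}
With a dot for $d/d\tau$, the model becomes
$\dot q_j=i\,\partial H/\partial\bar q_j-\ep q_j$, where
\begin{equation}\label{ham}
\begin{aligned}
H&=H_1(q_1)+\tfrac12|q_2|^4-|q_2|^2+2c\Re(q_1\bar q_2),\\
H_1&=\tfrac12|q_1|^4-|q_1|^2+2s\Re q_1 .
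\end{aligned}
\end{equation}
These equations are invariant under $(q_2,c)\mapsto(-q_2,-c)$. We parametrize the
pump by $p\in(1/3,1)$ and write
\begin{equation}\label{pars}
\begin{gathered}
r=\sqrt p,\qquad s=r(1-p),\\
\lambda_0=\sqrt{(1-p)(3p-1)} .
\end{gathered}
\end{equation}
At $\ep=c=0$ the point $(r,0)$ is an equilibrium with eigenvalues $\pm\lambda_0$
and $\pm i$. It continues to an equilibrium $O(\ep,c,p)$, whose eigenvalues are
even in $c$ and therefore change by $O(|\ep|+c^2)$. For $\ep>0$, in the original
time, $O$ has the spectrum (\ref{spec}) with
\begin{equation}\label{eig}
\begin{aligned}
\lambda&=\Delta[\lambda_0+O(\ep+c^2)],\\
\omega&=\Delta[1+O(\ep+c^2)].
\end{aligned}
\end{equation}

\subsection{A stable manifold of uniform size}

The focus loses its damping as $\ep\to0$. We need a piece of the stable manifold
that does not shrink in this limit.

\begin{lemma}\label{lem:W}
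Fix $p_0\in(1/3,1)$. For $q$ near $(\sqrt{p_0},0)$ and $(\ep,c,p)$ near
$(0,0,p_0)$ there is a $C^6$ function $g(q;\ep,c,p)$, with nonzero gradient in
$q_1$, such that $W=\{g=0\}$ is locally invariant and the following hold.

(a) The function $g$ is invariant under $(q_2,c)\mapsto(-q_2,-c)$. At $\ep=c=0$ it
does not depend on $q_2$, and $W$ is the product of the local stable separatrix of
$H_1$ with a disc.

(b) There is a neighborhood $N$ of $(\sqrt{p_0},0)$, independent of the
parameters, such that for $\ep>0$ every orbit starting in $W\cap N$ stays near $O$
and converges to it.
\end{lemma}

\begin{proof}
Treat the parameters as variables, and let $W$ be a center-stable manifold
constructed with a symmetric cutoff \cite{SSTC}. Write it as a graph, with $g$
equal to the unstable coordinate minus the graph function. It contains every
forward orbit that stays in the neighborhood, which gives (a).

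For (b), put $\zeta=q-O$ and $E(\zeta)=H(O+\zeta)-H(O)-dH(O)\zeta$. Then
$\dot\zeta_j=i\,\partial E/\partial\bar\zeta_j-\ep\zeta_j$. If $E_k$ is the part of
$E$ of degree $k$, it follows that
\[
\dot E=-\ep\,(2E_2+3E_3+4E_4).
\]
Take a center manifold inside $W$. On $W$ use coordinates $(y,z)$, where $z$ is the
component of $\zeta$ in the focus eigenplane and $y$ is the strong stable
component minus its value on the center manifold. Since $\{y=0\}$ is invariant,
$\dot y=-(\lambda_0+o(1))y$. Here $o(1)$ is small when the neighborhood and the
parameters are small.

The form $E_2$ is conserved by its own linear flow. Hence the strong stable
eigenvector is a null vector of $E_2$ and is $E_2$-orthogonal to the focus plane.
On $W$ this gives
\[
E_2=-(1+o(1))|z|^2+O(|y|^3+|z|^3).
\]
So $L=y^2-E$ is close to $y^2+|z|^2$ on a fixed neighborhood, and there
\[
\dot L\le-\lambda_0y^2-\ep|z|^2\le-\ep L/2 .
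\]
This proves (b).
\end{proof}

\section{Homoclinic bifurcations}\label{sec:hom}

Damping breaks the separatrix of the driven cavity. However, each excursion along
the separatrix also makes the second cavity ring. The energy $-|q_2|^2$ of that
oscillation is negative, so the first cavity gains energy in the process. A loop
forms when this gain equals the loss.

Define $\alpha\in(0,\pi/2)$ by $\cos^2\alpha=(1-p)/(2p)$, and let
\begin{equation}\label{K}
K(p)=\frac{s^2\,[2(\pi-\alpha)+3\lambda_0]}{4\pi^2}\,
\frac{(e^{2\pi/\lambda_0}-1)^2}{e^{2\alpha/\lambda_0}} .
\end{equation}

\begin{theorem}\label{thm:loop}
Let $p_0\in(1/3,1)$. For $p$ near $p_0$ and small $c>0$ there is a function
$\ep_h(c,p)=c^2/K(p)+O(c^4)$ such that, at $\ep=\ep_h$, the saddle-focus $O$ has a
wild homoclinic loop. The loop does not lie in the strong stable manifold, and it
splits with nonzero speed when $\ep$ varies at fixed $(c,p)$. In the original
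parameters, these loops form the surface
\begin{equation}\label{surface}
S^2=p(1-p)^2\Delta^3,\qquad C^2=K(p)\,\Delta+O(1),
\end{equation}
with $\Delta\to\infty$. On it, $\lambda=\lambda_0\Delta+O(1)$ and
$\omega=\Delta+O(1)$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The separatrix of the driven cavity}

Let $\ep=c=0$, $q_1=r+u$, and $n=|q_1|^2-p$. Then
\[
H_1(r+u)-H_1(r)=\tfrac12n^2-(1-p)|u|^2 .
\]
The outer separatrix is $n=2r\cos\alpha\,|u|$. This is the lima\c{c}on known from
resonance theory \cite{HL}:
\[
u=2r(\cos\alpha-\cos\phi)\,e^{i\phi},\qquad \alpha<\phi<2\pi-\alpha .
\]
On it the equation of motion reads
$\dot\phi=2p\cos\alpha\,(\cos\alpha-\cos\phi)$. Integrating with $\phi(0)=\pi$ and
using $\lambda_0=2p\sin\alpha\cos\alpha$, we get
\begin{equation}\label{sep}
u(\tau)=\frac{r\sin^2\alpha}{\sinh^2[(\lambda_0\tau+i\alpha)/2]} .
\end{equation}

We need two integrals. The first is the enclosed area. Since
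$p(1+2\cos^2\alpha)=1$, it equals
\begin{equation}\label{area}
\begin{aligned}
A&=\tfrac12\!\int\Im(\bar u\dot u)\,d\tau
=2p\!\int_\alpha^{2\pi-\alpha}\!\!(\cos\alpha-\cos\phi)^2d\phi\\
&=2(\pi-\alpha)+3\lambda_0>0 .
\end{aligned}
\end{equation}
The second is a Fourier integral. The function $u$ has period $2\pi i/\lambda_0$.
Its only pole in the period strip above the real axis is
$\tau_*=i(2\pi-\alpha)/\lambda_0$, with principal part $(2/s)(\tau-\tau_*)^{-2}$.
Shifting the contour by one period gives
\begin{equation}\label{four}
\hat u=\int_{-\infty}^{\infty}u\,e^{i\tau}d\tau
=-\frac{4\pi}{s}\,\frac{e^{\alpha/\lambda_0}}{e^{2\pi/\lambda_0}-1}\neq0 .
\end{equation}
Thus $K=4A/\hat u^2$.

\subsection{Splitting of the separatrix}

Let $\Pi$ be the hyperplane $\Im q_1=0$ near $(r+u(0),0)$. Because $\dot u(0)$ is
imaginary and nonzero, $\Pi$ is a cross-section and
$\partial H_1/\partial\Re q_1\ne0$ on it.

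Let $U(\tau)$ be the branch of the unstable manifold of $O$ that continues
$(r+u,0)$, with $U(0)\in\Pi$. Fix $\tau_1$ so large that $(r+u(\tau),0)\in N$ for
$\tau\ge\tau_1$. By Lemma~\ref{lem:W}(a) and the implicit function theorem, there
is a unique nearby solution $V(\tau)$ with
\[
V(0)\in\Pi,\qquad V_2(0)=U_2(0),\qquad V(\tau_1)\in W .
\]
Define the splitting function
\[
D(\ep,c,p)=H_1(U_1(0))-H_1(V_1(0)).
\]
It is $C^6$, even in $c$, and zero at $\ep=c=0$. It vanishes exactly when
$U(0)=V(0)$. For $\ep>0$, Lemma~\ref{lem:W}(b) shows that $U$ is then a homoclinic
orbit.

We now expand $U$ for $\tau\le0$, and $V$ for $\tau\ge0$, about $\ep=c=0$. The
second component is $cw+O(\ep^2+c^2)$, where $\dot w=-iw+i(r+u)$ and
$w(-\infty)=r$. Hence $w=r+v$, with
\begin{equation}\label{v}
v(\tau)=i\int_{-\infty}^{\tau}e^{-i(\tau-\tau')}u(\tau')\,d\tau' .
\end{equation}
This function is bounded, and $|v|\to|\hat u|$ as $\tau\to\infty$.

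Let $\xi(\tau)$ be the coefficient of $\ep$, $c$, or $c^2$ in the first component.
It solves the variational equation of $H_1$ along $r+u$, with a forcing term $h$.
Since $H_1$ is a first integral, $m=dH_1(r+u)\,\xi$ satisfies
\begin{equation}\label{m}
\dot m=dH_1(r+u)\,h=-2\Im(\bar{\dot u}\,h).
\end{equation}

We claim that $m\to0$ at both ends. As $\tau\to-\infty$, the parameter derivatives
of $U$ are bounded and $dH_1(r+u)\to0$. For $\tau\ge\tau_1$ we differentiate the
identity $g(V(\tau))=0$ with respect to the parameters. Because $g$ is independent
of $q_2$ at $\ep=c=0$, the quantity $\partial_{q_1}g\cdot\xi$ is bounded. For the
coefficient of $c^2$ this uses the boundedness of $w$ and the vanishing of the
coefficient of $c$, which is shown next. The covectors $dH_1$ and
$\partial_{q_1}g$ both annihilate $\dot u$, so they are proportional, and the
factor tends to zero. This proves the claim. The corresponding coefficient of $D$
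is therefore $\int_{-\infty}^\infty\dot m\,d\tau$.

For the coefficient of $c$ we have $h=0$, so $m\equiv0$. As $\xi(0)$ is real, this
forces $\xi\equiv0$.

For the coefficient of $\ep$ we have $h=-(r+u)$, and Eqs.~(\ref{area}) and
(\ref{m}) give $\int\dot m\,d\tau=-4A$.

For the coefficient of $c^2$ we have $h=iw$. Integrating by parts and using
$\dot v=-iv+iu$, we find
\[
\begin{aligned}
\int\dot m\,d\tau&=-2\!\int\Re(\bar{\dot u}v)\,d\tau
=2\!\int\Re(-i\bar uv)\,d\tau\\
&=\int\frac{d|v|^2}{d\tau}\,d\tau=\hat u^2 .
\end{aligned}
\]

Altogether,
\begin{equation}\label{D}
D=-4A\ep+\hat u^2c^2+O(\ep^2+|\ep|c^2+c^4).
\end{equation}
The implicit function theorem gives a zero $\ep_h=c^2/K+O(c^4)$, which is
positive, and $\partial_\ep D\neq0$ there. Equations~(\ref{scal}) and (\ref{eig})
then give Eq.~(\ref{surface}) and the eigenvalues. In particular $\lambda>1$.

\subsection{The loop enters along the focus plane}

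The one-dimensional unstable and strong stable manifolds of $O$ depend smoothly on
$(\ep,c,p)$ up to $\ep=c=0$, with uniform exponential tails. Suppose the loop lay
in the strong stable manifold for a sequence $c\to0$. Its area
$\frac12\oint\sum_j\Im(\bar q_j\,dq_j)$ would then converge to $A>0$. This
contradicts (P2), and Theorem~\ref{thm:loop} is proved. \qed

\section{Chaotic dynamics}\label{sec:chaos}

In this section $F_\mu$ is any $C^\infty$ one-parameter family of vector fields on
an open subset of $\mathbb R^4$ that satisfies Eq.~(\ref{conf}). We make three
assumptions at $\mu=0$.

(H1) There is a saddle-focus $O$ with spectrum (\ref{spec}), where $\lambda>1$ and
$\omega>0$.

(H2) It has a homoclinic orbit $\gamma$ outside the strong stable manifold.

(H3) The loop splits with nonzero speed in $\mu$.

No upper bound or nonresonance condition is imposed on $\lambda$. By an
\emph{attractor} we mean the maximal invariant set of a trapping region. We call
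it \emph{strange} if it carries an ergodic Sinai-Ruelle-Bowen (SRB) measure, that
is, one with a positive Lyapunov exponent and absolutely continuous conditional
measures on unstable manifolds.

\begin{theorem}\label{thm:chaos}
Assume (H1)--(H3). After a change of the parameter, there are constants
$\kappa_1,\kappa_2>0$ and sequences
\begin{equation}\label{seq}
\begin{aligned}
T_n&=\pi n/\omega+\mathrm{const}+o(1),\\
\mu_n&=(-1)^{n+1}\kappa_1e^{-T_n}(1+o(1)),\\
d_n&=(-1)^{n}\kappa_2e^{-(2\lambda-1)T_n}(1+o(1))
\end{aligned}
\end{equation}
with the following property. In suitable $n$-dependent coordinates on a
cross-section, the first return map at $\mu=\mu_n+d_nM$ converges to
\begin{equation}\label{limit}
(X,\Theta,Y)\mapsto(M-X^2+\Theta/10,\;0,\;0),
\end{equation}
in $C^3$ on bounded sets of $(X,\Theta,Y,M)$.

Let $B_n=\{|X|\le3,\ \Theta^2+Y^2\le1\}$, and fix a small $\eta>0$ and an integer
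$j\ge0$. For all large $n$ the following hold.

(i) A stable periodic orbit is born in a fold at $M=-1/4+o(1)$ and doubles its
period at $M=3/4+o(1)$. On an interval of $M$ there is a stable orbit with $2^j$
rounds.

(ii) The box $B_n$ contains an attractor for $M\in[-1/4+\eta,2-\eta]$. It contains
none for $M\in[-1,-1/4-\eta]$ or $M\in[2+\eta,4]$.

(iii) For a set of $M$ of positive measure, $B_n$ contains a strange attractor.
Its SRB measure has Lyapunov exponents $\Lambda,0,-2,-2-\Lambda$, with
$0<\Lambda=O(1/n)$. A set of initial conditions of positive volume has these
statistics and the exponent $\Lambda$.

(iv) Orbits that stay in $B_n$ turn $n/2+O(1)$ times around $O$ between successive
returns. They converge to $\gamma\cup\{O\}$ in the Hausdorff distance as
$n\to\infty$.
\end{theorem}

We prove this in four steps.

\subsection{The return map}

We use the finitely smooth normal form theorem \cite{IY}. For a $C^\infty$ family
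with a hyperbolic equilibrium and any finite $k$, there are local coordinates,
$C^k$ in the point and in $\mu$, in which the field is polynomial and contains
only monomials that are resonant at $\mu=0$. We take $k=10$. The coordinates
$(x,z,y)\in\mathbb R\times\mathbb C\times\mathbb R$ correspond to the eigenvalues
$\lambda$, $-1+i\omega$, $-2-\lambda$, which now depend on $\mu$.

A monomial $x^jz^k\bar z^ly^m$ is resonant in the three equations when
\[
\begin{array}{lll}
x:& k=l,& (j-1)\lambda=2k+m(2+\lambda),\\
z:& k=l+1,& j\lambda=2l+m(2+\lambda),\\
y:& k=l,& j\lambda=2k+(m-1)(2+\lambda).
\end{array}
\]
So the nonlinear terms have $j\ge2$ in the first equation and $j\ge1$ in the other
two. The only exception is a term $|z|^{2+\lambda(0)}$ in the $y$ equation, when
$\lambda(0)$ is an even integer. Every nonlinear term contains $z$, $\bar z$, or
$y$, and those containing $z$ or $\bar z$ are at least quadratic in $(z,y)$. In
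particular, the stable manifold is $\{x=0\}$ and the unstable manifold is the $x$
axis.

After a dilation, the normal form holds for $|x|,|z|,|y|<3$ with small nonlinear
coefficients, and $\gamma$ leaves through $(1,0,0)$. By (H2) we may also assume
that $\gamma$ returns through $|z|=1$ with $|y|<1$. Let $\Sigma$ be a small piece
of $\{|z|=1\}$ around that point, with coordinates $(x,\theta,y)$, where
$z=e^{i\theta}$.

For a point of $\Sigma$ with small $x>0$, define
\[
T=-\frac{\ln x}{\lambda(\mu)},\qquad \sigma=e^{-T},\qquad
\zeta=e^{i\theta+(-1+i\omega)T},
\]
so that $x=\sigma^\lambda\ll\sigma$. We work in the range $|\mu|T\le1$. The symbol
$\Ot(h)$ denotes a function that is bounded by $h$ times a fixed power of $T$,
together with its derivatives up to order four in $(T,\theta,y,\mu)$.

Write the solution starting at this point as
\[
\big(xe^{\lambda t}\hat x,\ e^{(-1+i\omega)t}\hat z,\ e^{-(2+\lambda)t}\hat y\big).
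\]
In the equations for $(\hat x,\hat z,\hat y)$, each nonlinear monomial acquires a
factor $e^{O(\mu)t}$, which is bounded for $t\le T$. It also acquires a factor
$x^{j-1}$ in the first equation and $x^j$ in the other two. The system is thus an
$O(x)$ perturbation of one in which $\hat x$ and $\hat z$ are constant and
$\hat y$ grows at most linearly. Gronwall's inequality, applied to it and to its
variational equations, shows that at time $T$ the orbit is at
\[
\big(1+\Ot(x),\ \zeta+\Ot(\sigma x),\ \Ot(\sigma^2x)\big).
\]

Let $G(x,z,y;\mu)$ be the map that follows the flow from a four-dimensional
neighborhood of $(1,0,0)$ to $\Sigma$. Since the $x$ axis is an orbit,
$G(x,0,0;\mu)$ does not depend on $x$. The first return map
$P:(x,\theta,y)\mapsto(x',\theta',y')$ is therefore
\begin{equation}\label{P}
P=G(1,\zeta,0;\mu)+\Ot(\sigma x).
\end{equation}
By (H3) we may choose the parameter so that
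$G(1,0,0;\mu)=(\mu,\theta_0(\mu),y_0(\mu))$. Then, for some $a(\mu)\in\mathbb C$,
\begin{equation}\label{xprime}
\begin{aligned}
x'&=\mu+|a|\sigma\cos\Phi+\Ot(\sigma^2),\\
\Phi&=\omega T+\theta-\arg a .
\end{aligned}
\end{equation}

\subsection{The constraint imposed by the contact form}

On $\Sigma$, write $\beta=\beta_x\,dx+\beta_\theta\,d\theta+\beta_y\,dy$.

\begin{lemma}\label{lem:beta}
For small $\mu$, we have $\beta_y=0$ and $\beta_\theta\ne0$ at $x=0$. Moreover,
$a(0)\neq0$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{conf}), every tangent vector $e$ satisfies
\begin{equation}\label{transport}
\beta(e)=e^{2t}\,\Omega(F\circ\varphi_t,\,D\varphi_te)
\end{equation}
for all $t$. On $\{x=0\}$ we have $z(t)=e^{i\theta+(-1+i\omega)t}$. There
$D\varphi_t\partial_y=e^{-(2+\lambda)t}\partial_y$, and
$D\varphi_t\partial_\theta$ is the vector $iz(t)$ in the $z$ plane. The field $F$
is $(-1+i\omega)z(t)$ plus a $y$ component that decays faster. Letting
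$t\to\infty$ in Eq.~(\ref{transport}) gives $\beta_y=0$ and
$\beta_\theta=-\Omega_O(\partial_{\Re z},\partial_{\Im z})$, where $\Omega_O$ is
the form at $O$. This number is nonzero by (P1).

Next, let $e$ be a vector in the $z$ plane at $(1,0,0)$. Along the $x$ axis,
$D\varphi_te=e^{(-1+i\omega)t}e$ and $|F|=O(e^{\lambda t})$. The right side of
Eq.~(\ref{transport}) is then $O(e^{(1+\lambda)t})$, and letting $t\to-\infty$
gives $\beta(e)=0$.

The restriction of $G$ to $\{x=1\}$ is a local diffeomorphism onto $\Sigma$. By
Eq.~(\ref{contact}), its derivative maps the $z$ plane into the plane
$\ker\beta|_\Sigma$, and hence onto it. Since $\beta_\theta\ne0$, this plane
contains a vector with a nonzero $x$ component. So $a(0)\ne0$.
\end{proof}

The proof shows that the image of the $z$ plane contains the strong stable
direction $\partial_y$. The generic theory assumes exactly the opposite, namely
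that the extended unstable manifold is transverse to the strong stable foliation
\cite{OS,Turaev,Li}. \emph{No} loop satisfying (H1) and (H2) in a flow obeying
Eq.~(\ref{conf}) meets that assumption.

\subsection{Reduction to the quadratic family}

We look for fixed points of $P$ at which $\partial_Tx'=0$. By Eqs.~(\ref{P}) and
(\ref{xprime}), the three fixed point equations determine $(\mu,\theta,y)$ as
functions of large $T$. The quantities $\mu$, $\theta-\theta_0(0)$, and
$y-y_0(0)$ are all $\Ot(\sigma)$, so $\Phi=\omega(0)T+\mathrm{const}+\Ot(\sigma)$.
This curve is the primary periodic orbit. On it, the remaining equation reads
\[
\cos\Phi+\omega\sin\Phi=\Ot(\sigma).
\]
It has a simple root $T_n$ with $\Phi=n\pi-\arctan(1/\omega)+o(1)$ for each large
$n$. Let $(x_n,\theta_n,y_n;\mu_n)$ be the corresponding fixed point and
parameter. From now on we write
\[
\sigma=e^{-T_n},\qquad \rho=x_n/\sigma,\qquad \chi=x/x_n-1 .
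\]
Since $\lambda>1$, both $\sigma$ and $\rho$ tend to zero faster than any power of
$1/T_n$. At the fixed point, Eq.~(\ref{xprime}) gives
\[
\mu_n=(-1)^{n+1}\frac{|a|\,\omega}{\sqrt{1+\omega^2}}\,\sigma\,(1+o(1)),
\]
and $\partial_\chi x'=0$, $\partial_\chi^2x'=-2k_n\sigma$,
$\partial_\theta x'=b_n\sigma$, where
\[
\begin{aligned}
k_n&=(-1)^n\frac{|a|\,\omega\sqrt{1+\omega^2}}{2\lambda^2}+o(1),\\
b_n&=(-1)^n\frac{|a|}{\sqrt{1+\omega^2}}+o(1).
\end{aligned}
\]
By Lemma~\ref{lem:beta}, $k_n$ and $b_n$ stay away from zero.

The key estimate comes from applying Eq.~(\ref{contact}) to the vector
$\partial_\chi=x_n\partial_x$ at the fixed point. The return time is $T_n+O(1)$,
so
\[
\beta_x\,\partial_\chi x'+\beta_\theta\,\partial_\chi\theta'
+\beta_y\,\partial_\chi y'=O(\sigma^2x_n).
\]
Here $\partial_\chi x'=0$ and $\partial_\chi y'=O(\sigma)$, while
Lemma~\ref{lem:beta} gives $\beta_y=O(x_n)$ and $\beta_\theta\neq0$. Hence
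\begin{equation}\label{key}
\partial_\chi\theta'=O(\sigma x_n)=O(\sigma^2\rho).
\end{equation}
Without the contact form, this derivative would be of order $\sigma$.

We now rescale:
\begin{equation}\label{resc}
\begin{aligned}
\chi&=\frac{\rho}{k_n}X,&\quad \theta&=\theta_n+\frac{\rho^2}{10k_nb_n}\Theta,\\
y&=y_n+\rho Y,& \mu&=\mu_n+\frac{\sigma\rho^2}{k_n}M .
\end{aligned}
\end{equation}
Thus $d_n=\sigma\rho^2/k_n$, which agrees with Eq.~(\ref{seq}) because
$\mu_nT_n\to0$. The rescaled map fixes the origin at $M=0$.

Split $P=G(1,0,0;\mu)+Q$. The first term adds exactly $M$ to $X'$. It adds
$O(\sigma)$, with all derivatives up to order three, to $\Theta'$ and $Y'$. By
Eq.~(\ref{P}), the derivatives of $Q$ in $(\chi,\theta,y,\mu)$ are $\Ot(\sigma)$,
and those involving $y$ are $\Ot(\sigma^2\rho)$.

Consider a derivative $\partial_X^i\partial_\Theta^j\partial_Y^k\partial_M^l$ of
order one, two, or three, and put $\nu=i+2j+k+2l$. The three components of $Q$ are
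divided by quantities of order $\sigma\rho^2$, $\rho^2$, and $\rho$. Their
contributions to this derivative of $X'$, $\Theta'$, and $Y'$ are therefore
\[
\Ot(\sigma^l\rho^{\nu-2}),\quad \Ot(\sigma^{l+1}\rho^{\nu-2}),\quad
\Ot(\sigma^{l+1}\rho^{\nu-1}),
\]
each with an extra factor $\sigma\rho$ if $k\ge1$. All of them are
$\Ot(\sigma+\rho)$, with four exceptions:
\[
\partial_XX',\quad \partial_X^2X',\quad \partial_\Theta X',\quad
\partial_X\Theta' .
\]
At the origin the first three equal $0$, $-2$, and $1/10$ by construction. The
fourth is $O(\sigma^2)$ by Eq.~(\ref{key}). Integrating from the origin, we
conclude that the rescaled map differs from (\ref{limit}) by $\Ot(\sigma+\rho)$ in
$C^3$ on bounded sets. This proves the first part of Theorem~\ref{thm:chaos}.

Without Eq.~(\ref{key}), $\partial_X\Theta'$ would be of order
$\sigma/\rho\sim\sigma^{2-\lambda}$. That tends to zero only for $\delta>1/2$,
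which is the classical restriction.

\subsection{Period doubling, crises, and strange attractors}

Write $f_M(X)=M-X^2$. The limit map (\ref{limit}) has the periodic orbits of
$f_M$, with two additional multipliers equal to zero. The fold at $M=-1/4$ and the
period doubling at $M=3/4$ are nondegenerate, and $f_M$ has a hyperbolic
attracting cycle of period $2^j$ on some interval of $M$. All of these persist
under small $C^3$ perturbations, which proves (i).

For $-1/4<M<2$, choose $R$ slightly below $(1+\sqrt{1+4M})/2$. Then $M<R$ and
$M-R^2>-R$, so a thin box around $[-R,R]$ is a trapping region. For $M<-1/4$,
every orbit of the limit map leaves $B_n$. Both facts persist for large $n$,
uniformly on compact ranges of $M$.

For $M>2$, the bounded orbits of $f_M$ form a uniformly expanding Cantor set that
avoids $X=0$ \cite{dMvS}. For large $n$, the maximal invariant set of $P$ in $B_n$
lies close to this Cantor set. By the cone criterion it is hyperbolic, with
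unstable curves almost parallel to the $X$ axis. An attractor in $B_n$ would
contain such a curve and all its iterates. These would be graphs over the $X$ axis
of bounded slope and exponentially growing length, which is impossible in $B_n$.
This proves (ii).

For (iii) we use the main theorem of Wang and Young \cite{WY}. Let $I$ be a closed
interval and $\mathcal D$ a closed disc of any dimension. Let
$\mathcal F_M:I\times\mathcal D\to I$ be a $C^3$ family, and put
$f_M=\mathcal F_M(\cdot,0)$. Suppose that the following hold at some $M_*$.

(W1) The map $f_{M_*}$ sends $I$ into its interior and is a Misiurewicz map. For
the latter it suffices that it has negative Schwarzian derivative, nondegenerate
critical points, only repelling cycles, and postcritical orbits that stay away
from the critical set.

(W2) As $M$ varies, each critical value moves at a speed different from that of
the point which keeps its itinerary.

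(W3) At each critical point, the derivative of $\mathcal F_{M_*}$ along
$\mathcal D$ is nonzero.

\noindent Then every family of embeddings of $I\times\mathcal D$ into itself that
is sufficiently $C^3$-close to $(\mathcal F_M,0)$, jointly in the point and in
$M$, has an SRB measure for a set of $M$ of positive measure.

We take $\mathcal F_M=M-X^2+\Theta/10$, $I=[-1.7,1.7]$, and the unit disc. Let
$M_*\in(1.54,1.55)$ be the real root of $M^3-2M^2+2M-2$. For $M$ near $M_*$,
$\mathcal F_M$ takes values in the interior of $I$.

Let $X_f(M)=(\sqrt{1+4M}-1)/2$ be the positive fixed point of $f_M$. At $M_*$ the
critical orbit is $0\mapsto M_*\mapsto-X_f\mapsto X_f$, and $2X_f>1$. A
nonrepelling cycle of a quadratic polynomial attracts the critical point, so all
cycles are repelling and (W1) holds. The point that keeps the itinerary of the
critical value is $\sqrt{M+X_f(M)}$. At $M_*$ its speed is
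\[
\frac{1+(1+4M_*)^{-1/2}}{2M_*}<1,
\]
while the critical value has speed $1$. This gives (W2), and (W3) holds because
$\partial_\Theta\mathcal F_M=1/10$.

The rescaled maps are embeddings, being first return maps. Their Jacobians also
have uniformly bounded distortion, which some versions of the theorem require:
$P$ multiplies $\beta\wedge d\beta$ by $e^{-4t}$, and the return time $t$ varies
by $o(1)$ on $B_n$. So for large $n$ there is an SRB measure for a set of $M$ of
positive measure.

Suspend this measure to the flow. Almost every ergodic component has a positive
exponent $\Lambda$ and the zero exponent of the flow direction. By (P1), the other
two are $-2$ and $-2-\Lambda$. The return map therefore has no zero exponent, and
we may pass to an ergodic SRB component. The stable manifolds of its typical
points fill a set of positive volume \cite{PS}, and points on them share the
statistics and the exponent $\Lambda$. The rescaled map has bounded derivative and
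the return time is $T_n+O(1)$, so $\Lambda=O(1/n)$. This proves (iii).

Finally, $T=T_n+o(1)$ on $B_n$, so $z$ turns through the angle $\pi n+O(1)$ during
each passage. The boxes shrink to the point $\gamma\cap\Sigma$, and each passage
ends within $O(\sigma)$ of the unstable manifold. This gives (iv) and completes
the proof. \qed

\begin{corollary}\label{cor}
There is a set of parameters $(\Delta,C,S)$ of positive volume for which
Eq.~(\ref{model}) has a positive Lyapunov exponent on a set of initial conditions
of positive volume. The set of parameters with a strange attractor is not a null
set. Both statements hold in every neighborhood of every point of the surface
(\ref{surface}).
\end{corollary}

\begin{proof}
Equations~(\ref{scal}) and (\ref{pars}) make $(\ep,c,p)$ smooth local coordinates
in parameter space. By Theorem~\ref{thm:loop}, each line of fixed $(c,p)$
satisfies (H1)--(H3) at $\ep_h$. By Theorem~\ref{thm:chaos}(iii), each such line
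carries a set of positive length with strange attractors, arbitrarily near
$\ep_h$. By Tonelli's theorem, no Borel null set contains all these sets. The
parameter set in the first statement contains them, and it is Borel because
$\liminf_{k\to\infty}k^{-1}\ln\|D\varphi_k(\psi)\|$ is a Borel function of $\psi$
and the parameters.
\end{proof}

\section{Discussions and Conclusions}\label{sec:disc}

We have shown that the single-pump PBHD has wild Shilnikov loops, stable
self-pulsing orbits of arbitrarily long period, and strange attractors. The
attractors have the Kaplan-Yorke dimension $2+\Lambda/2$, which tends to $2$ as
the loop is approached.

Theorem~\ref{thm:chaos} accounts for the attractors that Ref.~\cite{Yelo2} found
at $\delta<1/2$. Equal losses force every loop of the dimer to violate the
transversality condition of the generic theory, and the resulting cancellation
(\ref{key}) allows attractors for all $0<\delta<1$. The theorem uses only
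Eq.~(\ref{conf}) and (H1)--(H3). It therefore applies equally to dimers with two
pumps \cite{Giraldo1,Giraldo2} or with unequal detunings \cite{Yelo3}, as long as
the losses are equal.

The theorem also decides the two hypotheses of Ref.~\cite{Yelo2} for all
sufficiently deep windows. By part (iv), the attractors do approach the
saddle-focus, and they wind around it an unbounded number of times. By part (ii),
the attractor born at the $n$th fold ceases to exist in $B_n$ at
$\mu=\mu_n+(2+o(1))d_n$. The signs of $\mu_n$ alternate, and
\[
\left|\frac{\mu_{n+1}}{\mu_n}\right|\to e^{-\pi/\omega},\qquad
\left|\frac{d_n}{\mu_n}\right|\sim\frac{\kappa_2}{\kappa_1}\,
e^{-2(\lambda-1)T_n}\to0 .
\]
The windows are thus pairwise disjoint. The left and right crises stay on opposite
sides of the homoclinic bifurcation and do not collide. We make no claim about the
first few windows, or about attractors that are not confined to the boxes $B_n$.

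The main limitation is that Theorem~\ref{thm:loop} is asymptotic, and we have not
estimated how small $c$ must be. Its constant is also large: Eq.~(\ref{K}) gives
$K(2/3)\simeq8\times10^5$. These loops therefore lie far from the parameters of
present experiments, and we have not proved the existence of the loops computed at
$C=5$. Theorem~\ref{thm:chaos} has no such restriction, and it applies to any of
those loops that satisfies (H1)--(H3). For the eigenvalues $\lambda=2.4078$ and
$\omega=7.9829$ reported in Ref.~\cite{Yelo2}, it gives limiting ratios of about
$0.67$ for the distances of successive windows from the loop and about $0.22$ for
their widths. A validated computation of one such loop and of its splitting would
extend the proof of sustained chaos to that regime.

\end{document}
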